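\documentclass[12pt,reqno,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\TT{\widetilde{T}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cTT{\widetilde{\mathcal{T}}}
\def\cZ{\mathcal{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fkk{\widetilde{\mathfrak{k}}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ad{\operatorname{ad}}
\allowdisplaybreaks

\begin{document}

\title{Zero-one laws for multiple $L$-values of level four}
\author{Claude}
\date{Autonomous unpublished manuscript}
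\maketitle

\begin{abstract}
Kaneko and Tsumura conjectured that every multiple zeta value is a linear combination of multiple $T$-values, and asked for the dimensions of the spaces of multiple $\TT$-values. For motivic values we prove that both problems obey a zero-one law: the expected answer is either exact in every weight or wrong by an exponential factor. We do not prove the conjecture. We show that it follows once a fraction $e^{-o(k)}$ of the multiple zeta values of weight $k$ is expressed motivically by level four $L$-values in which all but $o(k)$ characters equal $\chi_4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The starting point of this paper is a pair of questions of Kaneko and Tsumura \cite{KT1,KT2}. They concern two special cases of the multiple $L$-values
\[
L(k_1,\ldots,k_r;f_1,\ldots,f_r)=\sum_{0<m_1<\cdots<m_r}
\frac{f_1(m_1)f_2(m_2-m_1)\cdots f_r(m_r-m_{r-1})}{m_1^{k_1}\cdots m_r^{k_r}}
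\]
of Arakawa and Kaneko \cite{AK}, namely
\[
T(\mathbf{k})=2^rL(\mathbf{k};\chi_4^2,\ldots,\chi_4^2),\qquad
\TT(\mathbf{k})=2^rL(\mathbf{k};\chi_4,\ldots,\chi_4),
\]
where $\chi_4$ is the character of conductor $4$. In \cite[\S5]{KT1} it is conjectured that the span of the multiple $T$-values contains all multiple zeta values. The companion conjecture for Hoffman's $t$-values was proved by Murakami \cite{Mu}, but this one is, as far as we know, open. In \cite[\S2.2]{KT2} the dimension $d_k$ of the span of the $\TT$-values of weight $k$ is computed numerically for $k\le11$, and the pattern $d_k=2d_{k-1}$ for even $k$ is noticed.

Both questions ask for an exact rank in each weight. We show that, for motivic values, both are decided by an exponential growth rate alone, and that the precise shape of the series hardly matters. Say that an $L$-value has \emph{defect} at most $j$ if it arises from $T$ or $\TT$ by replacing at most $j$ of the characters with functions $n\mapsto\zeta^n$, where $\zeta^4=1$. Our first theorem states that if a single motivic multiple zeta value is not a combination of $T$-values, then for some $\varepsilon>0$ all the values of defect at most $\varepsilon k$ together reach only an exponentially small part of the multiple zeta values of weight $k$. In particular, the motivic conjecture for $T$-values is equivalent to the one for $\TT$-values, and it follows from the one for the $S$-values of Xu and Zhao \cite{XZ}. Our second theorem concerns an explicit sequence $D_k$, which agrees with the table of \cite{KT2} for $k\le10$. Either the motivic dimension equals $D_k$ for all $k$, in which case the doubling pattern and the conjecture both hold, or its exponential growth rate is strictly smaller.

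We do not decide which alternative holds in either theorem, so the two original questions remain open.

In the next section we show that the part of the motivic Lie algebra which kills the $\TT$-values lowers the defect. Section~\ref{sec:lie} treats subalgebras of a free Lie algebra that are normalized by its even part. The two zero-one laws are proved in Sections~\ref{sec:mzv} and~\ref{sec:dim}. We use the motivic theory of Deligne--Goncharov \cite{DG}, Brown \cite{Br} and Glanois \cite{Gl}, which was applied to individual $T$-values in \cite{Mu,XZ2}.

\section{Motivic multiple $L$-values of level four}\label{sec:motivic}

\subsection{Definition}

Put $S=\{0,\infty,\pm1,\pm i\}$. The M\"obius transformations preserving $S$ carry the tangent vector $\partial/\partial t$ at $0$ to four vectors at each point of $S$, which differ by powers of $i$. A \emph{path from $0$ to $s\in S$} will mean a path in $\mathbb{P}^1(\mathbb{C})\setminus S$ between two such tangential base points. We consider words in the forms
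\[
\omega_0=\frac{dt}{t},\qquad \omega=\frac{2dt}{1-t^2},\qquad \frac{dt}{t-\zeta}\quad(\zeta^4=1),
\]
and call the number of letters of the last kind the \emph{defect} of the word. For $w=\omega\,\omega_0^{k_1-1}\cdots\omega\,\omega_0^{k_r-1}$ one has \cite[\S2.1]{KT2}
\[
\int_0^1w=T(k_1,\ldots,k_r)\quad(k_r\ge2),\qquad \int_0^iw=i^r\,\TT(k_1,\ldots,k_r).
\]
Replacing $j$ of the letters $\omega$ by forms $dt/(t-\zeta)$ gives the $L$-values of defect $j$ described above, up to factors in $\Q(i)^\times$.

Let $\cH=\bigoplus_k\cH_k$ be the $\Q$-algebra of effective motivic periods of mixed Tate motives over $\mathbb{Z}[i,1/2]$, graded by weight, and let $\tau\in\cH_1$ be the motivic $2\pi i$. A word $w$ and a path $\gamma$ define a motivic iterated integral $I_\gamma(w)\in\cH$, whose period is $\int_\gamma w$.

\begin{definition}
Let $\cT$ and $\cTT$ be the spans of the $I_\gamma(w)$ with $w$ of defect zero, where $\gamma$ is the straight path from $0$ to $1$ and from $0$ to $i$ respectively. Let $\cF^{(j)}$ be the span of all products $I_{\gamma_1}(w_1)\cdots I_{\gamma_m}(w_m)$, with arbitrary paths from $0$ to points of $S$, in which the defects add up to at most $j$. We put $\cF^{(-1)}=0$.
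\end{definition}

The straight path to $1$ ends at a tangent vector of length $2$, so the regularized integrals of $\omega_0$ and $\omega$ along it both vanish. Along the straight path to $i$ they are $0$ and $\tau/4$. By the shuffle product, $\cT$ and $\cTT$ are therefore the algebras spanned by the motivic versions of the $T(\mathbf{k})$ and of the $i^r\TT(\mathbf{k})$. We have
\[
\cT_1=0,\qquad \tau^2\in\cT,\qquad \tau\in\cTT,\qquad \cT,\,\cTT\subset\cF^{(0)},
\]
the second because the motivic $T(2)$ is $-\tau^2/16$. We write $\cZ$ for the algebra of motivic multiple zeta values and $\cE$ for that of motivic Euler sums, so that $\cZ,\cT\subset\cE\subset\cH$.

\subsection{The action of the motivic Lie algebra}

We use the following standard facts; see \cite[\S\S2, 4, 5]{DG}, \cite{Gl} and \cite{Br}. Superscripts $+$ and $-$ denote the parts of even and odd degree, and $\vee$ denotes the graded dual.

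\smallskip
(G1) The graded motivic Lie algebra $\fg$ of $\mathbb{Z}[i,1/2]$ is free with one generator in each degree $n\ge1$. It acts on $\cH$ by derivations, $\fg_n$ lowering the weight by $n$. There is an equivariant isomorphism of graded algebras $\cH\cong U(\fg)^\vee\otimes\Q[\tau]$.

\smallskip
(G2) There are surjections $\fg\to\fg'\to\fh$, where $\fg'$ is free on generators of degrees $1,3,5,\ldots$ and $\fh$ on generators of degrees $3,5,7,\ldots$. The action on $\cE$ factors through $\fg'$, and $\cE\cap\tau\cE=0$. The action on $\cZ$ factors through $\fh$, and by Brown's theorem $\cZ\cong U(\fh)^\vee\otimes\Q[\tau^2]$.

\smallskip
(G3) Let $\cA$ be the algebra of non-commutative power series over $\Q$ in $e_s$ $(s\in S)$, with the relation $\sum_se_s=0$. For a path $\gamma$ from $0$ to $s$, let $\Phi_\gamma\in\cH\,\widehat\otimes\,\cA$ be the generating series of the motivic iterated integrals of $\sum_{x\ne\infty}e_x\,dt/(t-x)$. The action of $\sigma\in\fg_n$ on the canonical de Rham path from $0$ to $s$ is given by a Lie polynomial $\sigma_s$ of degree $n$, with $\sigma_0=0$. It does not depend on the choice among our tangent vectors. There is a derivation $\partial_\sigma$ of $\cA$ with $\partial_\sigma e_s=[\sigma_s,e_s]$ for all $s\in S$, and $\sigma$ acts on the coefficients of $\Phi_\gamma$ by
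\begin{equation}\label{action}
\sigma(\Phi_\gamma)=\rho_s(\sigma)\Phi_\gamma,\qquad\text{where}\quad \rho_s(\sigma)f=\partial_\sigma f+f\sigma_s.
\end{equation}
One has $\rho_s([\sigma,\beta])=[\rho_s(\beta),\rho_s(\sigma)]$. A M\"obius transformation $g$ preserving $S$ acts on $\cA$ by $e_s\mapsto e_{g(s)}$, and functoriality gives
\begin{equation}\label{equiv}
g(\sigma_s)=\sigma_{g(s)}-\sigma_{g(0)}.
\end{equation}

Put $c=e_1+e_{-1}$. Then $e_0,e_1,c,e_i,e_{-i}$ are free generators of $\cA$, and the form defining $\Phi_\gamma$ reads
\[
e_0\,\omega_0-e_1\,\omega+c\,\frac{dt}{t+1}+e_i\,\frac{dt}{t-i}+e_{-i}\,\frac{dt}{t+i}.
\]
Let $J$ be the closed ideal generated by $c,e_i,e_{-i}$. The integrals along $\gamma$ of words of defect at most $j$ span the same space as the coefficients of $\Phi_\gamma$ modulo $J^{j+1}$. We define
\[
\fk=\{\sigma\in\fg\mid\sigma_1\in J\},\qquad \fkk=\{\sigma\in\fg\mid\sigma_i\in J\}.
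\]
For $\sigma\in\fg_n$, the part of degree $n$ of $\sigma(\Phi_\gamma)$ is $\sigma_s$. Hence $\fk_n$ and $\fkk_n$ are the orthogonals of $\cT_n$ and $\cTT_n$ for the pairing $\fg_n\times\cH_n\to\Q$ given by the action.

\begin{prop}\label{prop:ann}
1) We have $\fkk\subset\fk$ and $\fkk^-=\fk^-$. If $\sigma\in\fkk$, then $\sigma_s\in J$ for all $s\in S$.

2) Both $\fk$ and $\fkk$ are Lie subalgebras normalized by $\fg^+$.

3) Their algebras of invariants are $\cH^{\fk}=\cT+\tau\cT$ and $\cH^{\fkk}=\cTT$.
\end{prop}

\begin{proof}
1) The map $\nu(t)=(1+t)/(1-t)$ permutes $0,1,\infty,-1$ cyclically and fixes $\pm i$. It preserves $J$, since $\nu(c)=-c-e_i-e_{-i}$. Its square fixes $c$ and $e_{\pm i}$, and changes the signs of $e_0$ and $e_1$ modulo $J$. So in degree $n$,
\begin{equation}\label{parity}
\nu^2=(-1)^n\ \text{ on }\cA/J,\qquad \nu^2=(-1)^{n-1}\ \text{ on }J/J^2.
\end{equation}
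From \eqref{equiv} we get
\begin{equation}\label{rot}
\sigma_1=(1-\nu)\sigma_i,\quad \sigma_\infty=(1+\nu)\sigma_1=(1-\nu^2)\sigma_i,\quad \sigma_{-1}=\sigma_\infty+\nu^2\sigma_1.
\end{equation}
Thus $\fkk\subset\fk$, and $\sigma_{\pm1},\sigma_\infty\in J$ for $\sigma\in\fk$. In odd degree $\sigma_\infty\equiv2\sigma_i\bmod J$, whence $\fk^-\subset\fkk$. Finally, $t\mapsto-t$ preserves $J$ and sends $\sigma_i$ to $\sigma_{-i}$.

2) If $\beta\in\fg^+$, then $\beta_\infty\in J$ by \eqref{parity} and \eqref{rot}. Hence $\partial_\beta c=-\partial_\beta(e_\infty+e_i+e_{-i})$ lies in $J$, and every $\rho_s(\beta)$ preserves $J$. If $\sigma\in\fk$, then $\partial_\sigma\cA\subset J$ by what we saw in 1). It follows that
\[
\fk=\{\sigma\mid\rho_1(\sigma)\cA\subset J\},\qquad \fkk=\{\sigma\mid\rho_i(\sigma)\cA\subset J\},
\]
and the assertion follows by taking commutators.

3) By the last display and \eqref{action}, $\fkk$ kills $\cTT$. By (G1),
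\[
\cH^{\fkk}\cong\bigl(U(\fg)/U(\fg)\fkk\bigr)^\vee\otimes\Q[\tau].
\]
By the Poincar\'e--Birkhoff--Witt theorem, the first factor is a polynomial algebra whose space of indecomposables is dual to $\fg/\fkk$. The subalgebra $\cTT$ contains $\tau$, and it maps onto these indecomposables because the orthogonal of $\cTT_n$ is exactly $\fkk_n$. So $\cTT=\cH^{\fkk}$. The same argument applies to $\fk$ and $\cT[\tau]=\cT+\tau\cT$.
\end{proof}

The inclusion $\fkk\subset\fk$ is the Galois-theoretic form of the fact that $T$-values are combinations of $\TT$-values, which is due to Umezawa and to Hirose (see \cite[\S2.2]{KT2}).

\subsection{Lowering the defect}

The definition of $\fkk$ involves only values of defect zero. The point of this subsection is that it forces information in every defect.

\begin{prop}\label{prop:lower}
1) If $\sigma\in\fkk$, then $\sigma(\cF^{(j)})\subset\cF^{(j-1)}$ for all $j\ge0$.

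2) We have $[\fk^+,\fg]\subset\fk$.
\end{prop}

For the proof we need a lemma. Let $J_0\subset J$ be the closed ideal generated by $e_i$ and $e_{-i}$.

\begin{lemma}\label{lem:free}
Let either $\sigma\in\fkk$ and $N=J^2$, or $\sigma\in\fk$ and $N=J^2+J_0$. Then $\sigma_\infty$, $\sigma_1-\sigma_{-1}$ and $\partial_\sigma c$ all lie in $N$.
\end{lemma}

\begin{proof}
Applying $\partial_\sigma$ to $\sum e_s=0$ gives $\sum_s[\sigma_s,e_s]=0$. In both cases the terms with $s=\pm i$ lie in $N$, and $\sigma_{\pm1},\sigma_\infty\in J$. Since $e_\infty\equiv-e_0$ and $e_{-1}\equiv-e_1$ modulo $J$, we obtain
\begin{equation}\label{special}
[e_0,\sigma_\infty]\equiv[e_1,\sigma_1-\sigma_{-1}]\equiv-\partial_\sigma c\pmod N.
\end{equation}
The image in $J/N$ of the Lie polynomials lying in $J$ has the basis
\[
\ad(x_1)\cdots\ad(x_m)z\qquad(m\ge0,\ x_1,\ldots,x_m\in\{e_0,e_1\}),
\]
where $z\in\{c,e_i,e_{-i}\}$ in the first case and $z=c$ in the second. On this space $\ad(e_0)$ and $\ad(e_1)$ are injective, and their images meet in $0$. So \eqref{special} gives all three assertions.
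\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
1) All the $\sigma_s$ lie in $J$, so $\partial_\sigma\cA\subset J$ and $\partial_\sigma e_{\pm i}\in J^2$. By the lemma, $\partial_\sigma c\in J^2$ as well. Hence $\rho_s(\sigma)J^j\subset J^{j+1}$ for all $s$ and $j$. If a homogeneous linear form $\ell$ on $\cA$ vanishes on $J^{j+1}$, then $\ell\circ\rho_s(\sigma)$ vanishes on $J^j$. By \eqref{action}, $\sigma$ therefore lowers the defect of a single integral. The Leibniz rule extends this to products.

2) Let $\sigma\in\fk^+$ and $N=J^2+J_0$. By \eqref{rot} and the lemma, $\nu^2\sigma_1\equiv\sigma_1\bmod N$. By \eqref{parity}, $\nu^2\sigma_1\equiv-\sigma_1\bmod N$. So $\sigma_1\in N$. For any $\beta\in\fg$ we have $\rho_1(\beta)J^2\subset J$ and $\rho_1(\beta)J_0\subset J_0$. Therefore
\[
[\sigma,\beta]_1=\rho_1(\beta)\sigma_1-\rho_1(\sigma)\beta_1\in J.\qedhere
\]
\end{proof}

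\begin{example}
Since $\cT_1=0$, we have $\fg_1\subset\fk^-\subset\fkk$. The motivic $\log2$ is the integral of $dt/(t+1)$ from $0$ to $1$, and $\fg_1$ does not kill it. Hence its $k$th power lies in $\cF^{(k)}$ but not in $\cF^{(k-1)}$.
\end{example}

\section{Subalgebras normalized by the even part}\label{sec:lie}

Let $\fl$ be the free Lie algebra over $\Q$ on a positively graded space with Hilbert series $V(t)$. All subalgebras are taken to be graded. By the Shirshov--Witt theorem \cite[Chap.~2]{Re} they are again free. To a subalgebra $\fm$ we attach the Hilbert series
\[
Q_\fm\ \text{ of }\operatorname{Sym}(\fl^+/\fm^+),\qquad R_\fm\ \text{ of }\operatorname{Sym}(\fl^-/\fm^-),\qquad W_\fm\ \text{ of }\fm/[\fm,\fm],
\]
and we drop the subscript when $\fm$ is clear. The series $Q$ is even, and
\begin{equation}\label{Rprod}
R(t)=\prod_{n\ \mathrm{odd}}(1-t^n)^{-r_n},\qquad R(t)R(-t)=R(t^2),
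\end{equation}
where $r_n=\dim(\fl/\fm)_n$. We write $\fm^j\subset U(\fl)$ for the span of the products of $j$ elements of $\fm$. The first part of the next lemma is the Schreier formula for free Lie algebras (see \cite{Pe}), and the third rests on the Magnus embedding.

\begin{lemma}\label{lem:schreier}
1) We have $(1-V)QR=1-W$.

2) If $V$ and $QR$ converge at $t_1\in(0,1)$, there is a constant $C$ such that
\[
\sum_{n\le k}\dim\bigl(U(\fl)/U(\fl)\fm^{j+1}\bigr)_n\le C^{j+1}t_1^{-k}\qquad(j,k\ge0).
\]

3) If $\fl^+$ normalizes $\fm$, then every nonzero element of degree $d$ of $\fm/[\fm,\fm]$ generates an $\fl^+$-submodule with Hilbert series $t^dQ$.
\end{lemma}

\begin{proof}
The algebra $U(\fl)$ has series $1/(1-V)$, and it is a free right $U(\fm)$-module on a basis with series $QR$. Also $U(\fm)$ is the tensor algebra on a space with series $W$. This gives 1), and shows that $U(\fl)/U(\fl)\fm^{j+1}$ has series $QR\,(1+W+\cdots+W^j)$. In the situation of 2), $W$ converges at $t_1$ by 1), and evaluation at $t_1$ gives the bound.

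For 3), put $\fn=\fl^++\fm$. This is a free Lie algebra, say on a graded space $G$. It contains $\fm$ as an ideal, and $\fn/\fm=\fl^+/\fm^+$. The exact sequence
\[
0\to U(\fn)\otimes G\to U(\fn)\to\Q\to0
\]
is a free resolution over $U(\fm)$. Hence $\fm/[\fm,\fm]=H_1(\fm,\Q)$ embeds in the free module $U(\fn/\fm)\otimes G$. Since $U(\fn/\fm)$ has no zero divisors, a nonzero element generates a free submodule of rank one.
\end{proof}

For a graded $\fl^+$-submodule $M\subset\fl^-$, put $\langle M\rangle=M+[M,M]$. This is a subalgebra normalized by $\fl^+$. It is generated by $M$, so its series $W$ is odd.

We shall repeatedly use Pringsheim's theorem: the radius of convergence of a power series with non-negative coefficients, if finite, is a singular point.

\begin{prop}\label{prop:growth}
Suppose that $V$ is odd, converges for $|t|<1$, and satisfies $V(t_0)=1$ for some $t_0\in(0,1)$. Let $\phi\in\fl$ be nonzero of odd degree $d$, and let $\fm=\langle U(\fl^+)\phi\rangle$. Then
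\begin{equation}\label{closed}
W=t^dQ,\qquad \frac1{Q(t)^2}=t^{2d}+\bigl(1-V(t)^2\bigr)R(t^2),
\end{equation}
and the radius of convergence of $QR$ is strictly larger than $t_0$.
\end{prop}

\begin{proof}
The class of $\phi$ generates $\fm/[\fm,\fm]$ over $\fl^+$. It is nonzero because $\phi$ has the lowest degree in $\fm$. By Lemma~\ref{lem:schreier}, $W=t^dQ$ and
\begin{equation}\label{main}
(1-V)QR=1-t^dQ.
\end{equation}
Multiply \eqref{main} by its image under $t\mapsto-t$ and use \eqref{Rprod}. This gives $(1-V^2)Q^2R(t^2)=1-t^{2d}Q^2$, which is \eqref{closed}.

The series $R$ is dominated by $1/(1-V)$, so it converges for $|t|<t_0$. Hence the right-hand side of the second formula in \eqref{closed} is holomorphic for $|t|<\sqrt{t_0}$. It is positive on $[0,t_0]$, and so on $[0,t_2)$ for some $t_2>t_0$. By Pringsheim's theorem $Q^2$, and with it $Q$, converges for $|t|<t_2$. Moreover \eqref{closed} gives $t_0^dQ(t_0)=1$. The only zero of $1-V$ on $[0,1)$ is the simple zero $t_0$. So $QR=(1-t^dQ)/(1-V)$ has no singularity on $[0,t_2)$, and it converges for $|t|<t_2$.
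\end{proof}

\begin{remark}
Bahturin and Olshanskii \cite{BO} proved that a nonzero subideal of a free Lie algebra of finite rank at least two has exponentially negligible cogrowth. Proposition~\ref{prop:growth} reaches the same kind of conclusion from a different hypothesis.
\end{remark}

\section{Relation to multiple zeta values}\label{sec:mzv}

We can now prove the first zero-one law.

\begin{theorem}\label{thm:mzv}
Exactly one of the following holds.

(A) We have $\cZ\subset\cT$. In particular, every multiple zeta value is a rational linear combination of multiple $T$-values of the same weight.

(B) There are constants $\theta<1$ and $C$ such that
\[
\dim\bigl(\cZ_k\cap\cF^{(j)}\bigr)\le C^{j+1}\theta^k\dim\cZ_k\qquad\text{for all }j,k\ge0.
\]
\end{theorem}

\begin{proof}
The two statements exclude each other because $\cT\subset\cF^{(0)}$. We show that (A) holds if the image of $\fk^-$ in $\fh$ is zero, and that (B) holds otherwise.

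Suppose that this image is zero. Let $\beta\in\fg_3$ lift the generator of $\fh_3$, and let $\sigma\in\fk^+$ be homogeneous. By Proposition~\ref{prop:lower}, $[\sigma,\beta]\in\fk^-$, so the images of $\sigma$ and $\beta$ in $\fh$ commute. Commuting elements of a free Lie algebra are linearly dependent, so the image of $\sigma$ is zero. Thus all of $\fk$ kills $\cZ$, and Proposition~\ref{prop:ann} gives $\cZ\subset\cT+\tau\cT$. Since $\cZ,\cT\subset\cE$ and $\cE\cap\tau\cE=0$, we get (A).

Suppose instead that the image contains a nonzero homogeneous element $\phi$. As $\fk^-\subset\fkk$, the image of $\fkk$ in $\fh$ contains $\phi$. This image is a subalgebra normalized by $\fh^+$, so it contains $\fm=\langle U(\fh^+)\phi\rangle$. By Proposition~\ref{prop:lower}, $\fm^{j+1}$ kills $\cZ\cap\cF^{(j)}$. By (G2) we obtain a graded embedding
\[
\cZ\cap\cF^{(j)}\hookrightarrow\bigl(U(\fh)/U(\fh)\fm^{j+1}\bigr)^\vee\otimes\Q[\tau^2].
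\]
For $\fl=\fh$ we have $V=t^3/(1-t^2)$, and $t_0$ is the real root of $t^2+t^3=1$. Proposition~\ref{prop:growth} and Lemma~\ref{lem:schreier} provide $t_1>t_0$ and $C$ with
\[
\dim\bigl(\cZ_k\cap\cF^{(j)}\bigr)\le C^{j+1}t_1^{-k}.
\]
On the other hand $\sum_k\dim\cZ_k\,t^k=1/(1-t^2-t^3)$, so $t_0^k\dim\cZ_k$ is bounded below by a positive constant for $k\ne1$, while $\cZ_1=0$. After enlarging $C$, this gives (B) with $\theta=t_0/t_1$.
\end{proof}

\begin{cor}\label{cor:equiv}
The following statements are equivalent, and each implies the conjecture of \cite{KT1} that the multiple $T$-values span a space containing all multiple zeta values.

1) $\cZ\subset\cT$.

2) $\cZ\subset\cTT$.

3) $\cZ_k\subset\cF^{(j(k))}$ for infinitely many $k$, with some $j(k)=o(k)$.

4) $\dim(\cZ_k\cap\cF^{(j(k))})\ge e^{-o(k)}\dim\cZ_k$ for infinitely many $k$, with some $j(k)=o(k)$.
\end{cor}

\begin{proof}
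We have $\cT\subset\cTT$ by Proposition~\ref{prop:ann}, so each statement implies the next. The last one contradicts (B).
\end{proof}

\begin{example}
The multiple $S$-values of \cite{XZ} are defined like the $T$-values, with all parities reversed. Their words begin with $2t\,dt/(1-t^2)$ in place of $\omega$, so they lie in $\cF^{(1)}$. Hence if the motivic $S$-values span a space containing $\cZ$, so do the $T$-values. More generally, the same holds for the sums with arbitrary prescribed parities in which only $o(k)$ of the differences $m_l-m_{l-1}$ are even.
\end{example}

\begin{remark}
A multiple zeta value of depth $r$ has defect $r$. So Brown's basis with entries $2$ and $3$ gives $\cZ_k\subset\cF^{(\lfloor k/2\rfloor)}$. By the corollary, the motivic conjecture says precisely that the constant $1/2$ can be replaced by any positive number for large $k$.
\end{remark}

\section{The space of multiple $\TT$-values}\label{sec:dim}

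To state the second law, let
\[
R_0(t)=1+t^3+t^5+t^6+2t^7+t^8+3t^9+3t^{10}+6t^{11}+5t^{12}+11t^{13}+\cdots
\]
be the unique power series with constant term $1$ such that
\begin{equation}\label{R0}
(1-t-t^2)R_0(t)^2+2t(1-t^2)R_0(t)=(1+t-t^2)R_0(t^2).
\end{equation}
Let $E_0(t)$ be the even part of $R_0(t)(1-2t)/(1-t)$, and define
\[
D(t)=\sum_{k\ge0}D_kt^k=\frac{R_0(t)}{(1-t)E_0(t)},\qquad \alpha=\limsup_{k\to\infty}D_k^{1/k}.
\]
The first values are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$D_k$&1&1&2&3&6&8&16&22&44&59&118&160&320&432\\ \hline
\end{tabular}
\end{center}

\noindent
We also put $\delta=\limsup_k(\dim\cTT_k)^{1/k}$.

\begin{theorem}\label{thm:dim}
1) We have $\dim\cTT_k\le D_k$ for all $k$, and $D_k=2D_{k-1}$ for even $k\ge2$. Moreover $(1+\sqrt5)/2<\alpha<2$.

2) Either $\delta<\alpha$, or else $\dim\cTT_k=D_k$ for every $k$ and $\cZ\subset\cT$.

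3) For any non-negative integers $j(k)=o(k)$, we have
\[
\limsup_{k\to\infty}\bigl(\dim\cF^{(j(k))}_k\bigr)^{1/k}=\delta.
\]
\end{theorem}

\begin{proof}
We apply Section~\ref{sec:lie} to $\fl=\fg$, for which $1-V=(1-2t)/(1-t)$. For a subalgebra $\fm\subset\fg$, the algebra $\cH^\fm$ has Hilbert series $Q_\fm R_\fm/(1-t)$ by (G1). Let $E_\fm$ be the even part of $R_\fm(1-2t)/(1-t)$, and $W_\fm^+$ that of $W_\fm$. Taking even parts in Lemma~\ref{lem:schreier} 1) gives
\begin{equation}\label{even}
E_\fm Q_\fm=1-W_\fm^+.
\end{equation}
By \eqref{Rprod}, at any $t\in[0,1)$ where $R_\fm$ converges we have $R_\fm(-t)>0$ and
\begin{equation}\label{sign}
\frac{2E_\fm(t)}{R_\fm(-t)}=\frac{1+2t}{1+t}-\frac{2t-1}{1-t}\prod_{n\ \mathrm{odd}}\left(\frac{1+t^n}{1-t^n}\right)^{r_n}.
\end{equation}
In particular $E_\fm(t)>0$ at such a point if $t\le1/2$.

1) Let $x$ span $\fg'_1$, let $M_0\subset\fg^-$ be the inverse image of $U(\fg'^+)x$, and put $\fm_0=\langle M_0\rangle$. Since $\cT\subset\cE$ and $\cT_1=0$, the algebra $\fk$ contains both the kernel of $\fg\to\fg'$ and $\fg_1$. Proposition~\ref{prop:ann} then shows that $M_0\subset\fk^-$ and $\fm_0\subset\fkk$.

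As $\fg^-/M_0=\fg'^-/U(\fg'^+)x$, the series $R_{\fm_0}$ is the series $R$ of Proposition~\ref{prop:growth} for $\fl=\fg'$ and $\phi=x$. There $V=t/(1-t^2)$, $d=1$ and $t_0=(\sqrt5-1)/2$. Substituting $1/Q=(1-V)R+t$ from \eqref{main} into \eqref{closed} yields \eqref{R0}. So $R_{\fm_0}=R_0$, and this series converges beyond $t_0$.

Since $W_{\fm_0}$ is odd, \eqref{even} gives $Q_{\fm_0}=1/E_0$. Hence $D(t)$ is the Hilbert series of $\cH^{\fm_0}$, which contains $\cTT$. Also $(1-2t)D(t)=1-W_{\fm_0}$, and this gives $D_k=2D_{k-1}$ for even $k\ge2$.

From the expansion of $R_0$ we read off $r_3=r_5=1$ and $r_7=r_9=2$. At $t=t_0$, the logarithm of the product in \eqref{sign} is therefore at least
\[
2(t_0^3+t_0^5+2t_0^7+2t_0^9)>0.84>\log\sqrt5,
\]
whereas $(1+2t_0)(1-t_0)/\bigl((1+t_0)(2t_0-1)\bigr)=\sqrt5$. So $E_0(t_0)<0$, and the least positive zero $u$ of $E_0$ lies in $(1/2,t_0)$. The series $D(t)$ has a pole at $u$ and no singularity on $[0,u)$. By Pringsheim's theorem $\alpha=1/u$.

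2) If $\fkk=\fm_0$, then $\cTT=\cH^{\fm_0}$ has Hilbert series $D(t)$. In this case $\fk^-=M_0$ maps to zero in $\fh$, because $\fh_1=0$. By the proof of Theorem~\ref{thm:mzv}, this implies $\cZ\subset\cT$.

Suppose that $\fkk\ne\fm_0$. We shall find a subalgebra $\fm$ with $\fm_0\subset\fm\subset\fkk$ such that $1/Q_\fm$ is holomorphic for $|t|<t_0$ and positive on $[0,u]$. Then $Q_\fm$ converges beyond $u$ by Pringsheim's theorem, and so does $R_\fm$, being dominated by $R_0$. Since $\cTT\subset\cH^\fm$, this gives $\delta<\alpha$.

If $\fkk^-\ne M_0$, take $\fm=\langle\fkk^-\rangle$, so that $1/Q_\fm=E_\fm$ by \eqref{even}. The exponents $r_n$ for $\fm$ are at most those for $\fm_0$, and at least one is smaller. Hence \eqref{sign} gives
\[
\frac{E_\fm(t)}{R_\fm(-t)}>\frac{E_0(t)}{R_0(-t)}\ge0\qquad(1/2<t\le u),
\]
and $E_\fm$ is positive on all of $[0,u]$.

If $\fkk^-=M_0$, choose $\phi\in\fkk\setminus\fm_0$ homogeneous of even degree $d$, and take $\fm=\fm_0+U(\fg^+)\phi$. Its even part is an ideal of $\fg^+$ containing $[M_0,M_0]$, so $\fm$ is a subalgebra normalized by $\fg^+$, and $E_\fm=E_0$. The class of $\phi$ generates the even part of $\fm/[\fm,\fm]$ over $\fg^+$. This class is nonzero: $\fm$ and $\fm_0$ agree in degrees below $d$, so $[\fm,\fm]_d\subset\fm_0$. By Lemma~\ref{lem:schreier} 3), $W_\fm^+=t^dQ_\fm$. Now \eqref{even} gives $1/Q_\fm=E_0+t^d$, which is positive on $[0,u]$.

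3) The inequality $\ge$ holds because $\cTT\subset\cF^{(0)}$. Conversely, let $0<t_1<1/\delta$. Since $\cTT=\cH^{\fkk}$, the series $QR$ of $\fkk$ converges at $t_1$. By Proposition~\ref{prop:lower}, $\fkk^{\,j+1}$ kills $\cF^{(j)}$. So (G1) and Lemma~\ref{lem:schreier} 2) give $\dim\cF^{(j)}_k\le C^{j+1}t_1^{-k}$. Take $j=j(k)$, let $k\to\infty$, and then let $t_1\to1/\delta$.
\end{proof}

Thus the single asymptotic inequality $\delta\ge\alpha$ would give the exact motivic dimensions, the doubling pattern and the conjecture on multiple zeta values. By 3), one may use values of defect $o(k)$ in proving it.

\begin{remark}
i) The upper bounds pass to complex numbers through the period map. Unconditionally, the level four values of weight $k$ and defect $o(k)$ span a space of dimension at most $(\alpha+o(1))^k$, where $\alpha$ is numerically about $1.65$. The bound of \cite{DG} for all level four values is $2^k$.

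ii) The period map sends $\cTT_k$ onto the direct sum of the span of the $\TT$-values of even depth and $i$ times the span of those of odd depth. Hence $d_k\le D_k$. The numerical table in \cite{KT2} agrees with $D_k$ for $k\le10$, which is evidence for equality in Theorem~\ref{thm:dim}. Its last entry, $d_{11}=162$, exceeds $D_{11}=160$, so at least two relations in weight $11$ escaped that computation.
\end{remark}

\end{document}
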